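# Clusters of Extremes Are an Independent Sample: Approximations in Total Variation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $(X_i)$ be a stationary sequence in which all non-extreme values have been replaced by 0, and cut it into clusters at the runs of at least $r$ zeros. We show that, under $\beta$-mixing, the whole vector $(X_1,\dots,X_n)$ is close in total variation to a sequence in which i.i.d. clusters alternate with independent geometric gaps. Moreover, the list of all clusters is close in total variation to an i.i.d. sample of Poisson size. For geometrically mixing data the number of exceedances may be as large as $n/\log^2 n$. No regular variation, anticlustering, moment or entropy condition is used, and examples show that the remaining conditions are essentially sharp. It follows that every statistic of the clusters behaves as it would for independent data, and that the exceedances are asymptotically equivalent, in Le Cam's sense, to a Poisson process of clusters. For discrete features of the clusters, strong mixing suffices. Applications include compound Poisson approximation of tail array sums, a Berry–Esseen bound for the Hill estimator, and distribution-free confidence bands and tests.

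## 1. Introduction

A statistician who studies floods or heat waves usually starts by declustering. Exceedances of a high threshold which are separated by fewer than $r$ ordinary days are merged into one event. From then on the events are treated as an independent sample. Likelihoods are multiplied over them (Davison and Smith, 1990), they are resampled one by one (Ferro and Segers, 2003), and the gaps between them are modelled as memoryless (Süveges and Davison, 2010). Aldous (1989) calls the underlying picture the Poisson clumping heuristic.

This paper proves that the picture is correct in total variation, for all the clusters in the sample at once.

Earlier theory supports it in three more limited ways. Write $v$ for the probability of an exceedance. First, if $nv$ stays bounded, the exceedances converge to a compound Poisson process (Hsing, Hüsler and Leadbetter, 1988). Consistent estimation, however, requires $nv\to\infty$.

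Second, for $nv\to\infty$, Drees and Rootzén (2010) proved uniform central limit theorems for sums of cluster functionals. Their theory has been developed for sliding blocks, runs and $\ell^p$-blocks; see Kulik and Soulier (2020), Drees and Neblung (2021), Cissokho and Kulik (2022) and Buriticá and Wintenberger (2023). These are weak limit theorems for particular statistics. The standard proof deletes short separating blocks and applies the inequality of Eberlein (1984) to what is left. Typically the deleted blocks contain a growing number of clusters, whose effect must be controlled anew for each statistic.

Third, there are total variation bounds. For independent data the exceedances are within $O(v)$ of a Poisson process, whatever the size of $nv$ (Falk, Hüsler and Reiss, 2011). For dependent data, bounds based on blocks of length $b$ separated by gaps of length $l$ contain both $bv$ and $nvl/b$ (Novak, 2011). They are therefore small only if there are $o(\sqrt n)$ exceedances. Stein's method does better for counts, under conditions on the cluster size distribution or for Markov chains; see Barbour, Chen and Loh (1992), Erhardsson (1999) and Barbour and Chryssaphinou (2001). Harris chains can also be split into regeneration cycles (Rootzén, 1988), but in general these cycles cannot be read off from the data. We know of no earlier result which approximates the joint law of all clusters of a general mixing sequence when $nv^2\to\infty$.

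More specifically, we show that a long run of non-extreme values is an observable regeneration time, up to a very small error. This is not immediate from mixing. Mixing makes past and future nearly independent when the observations between them are ignored, whereas here they are known to be zero. The proof uses two independent copies of the sequence and a symmetry between their futures, which cancels all but one term of an inclusion–exclusion expansion. Duplicating the variables is a classical device of statistical mechanics (Ginibre, 1970). Related expansions for the probability that no rare event occurs appear in Haiman (1999) and Scott and Sokal (2005).

The clusters in our results have their true law at the chosen threshold and run length. As in Drees and Rootzén (2010), the bias of this law relative to a limit model is a separate question, which we do not treat.

Section 2 states the approximation theorems and discusses their sharpness. Section 3 applies them to tail array sums, and Section 4 to indicator functionals. Proofs are collected in Section 5.

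## 2. Approximation theorems for general cluster processes

Let $X=(X_i)_{i\in\mathbb Z}$ be a stationary ergodic sequence in a standard Borel space with a distinguished point 0. The standard example is $X_i=(\xi_i-u)_+$ for a time series $(\xi_i)$ and a high threshold $u$. Put $X_{s:t}=(X_s,\dots,X_t)$, and let $d_{TV}$ be the supremum distance over events. The mixing coefficient $\beta(l)$ is the distance $d_{TV}$ between the joint law of $(X_i)_{i\le0}$ and $(X_i)_{i>l}$ and the product of their laws.

Fix integers $l\ge1$ and $r$ with $2l\le r\le n$, and write

$$
v=P(X_1\ne0),\quad q=P(X_{1:l}\ne0),\quad \rho=P(X_{1:r}\ne0),\quad z=1-\rho,\quad j=\Big\lfloor\frac r{2l}\Big\rfloor .
$$

Thus $q\le lv$ and $\rho\le rv$. We assume that $v>0$ and $z>0$. The letter $K$ denotes absolute constants.

**Definition 2.1.**

(i) A *cluster* is a vector $c$, of any finite length $L(c)$, which begins and ends with a nonzero entry and does not contain $r$ consecutive zeros. A *cluster functional* is a measurable real function of $c$.

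(ii) The *cluster list* $\operatorname{cl}(x)$ of a finite vector $x$ is obtained by deleting its leading and trailing zeros and cutting it at every run of at least $r$ zeros, which is deleted too.

(iii) Put $p=P(X_1\ne0\mid X_{1-r:0}=0)$. Let $Q$ be the law of the cluster which starts at time 1, given $X_{1-r:0}=0$ and $X_1\neq0$. Let $\lambda=nzp$ be the expected number of clusters which start in $\{1,\dots,n\}$.

### 2.1. Regeneration

Let $X^*$ be the stationary sequence in which clusters alternate with runs of zeros, where

- the clusters are i.i.d. with law $Q$, and
- the runs have i.i.d. lengths $r+G$, independent of the clusters, with $P(G=g)=p(1-p)^g$ for $g\ge0$.

**Theorem 2.2.** *We have*

$$
d_{TV}\big(X_{1:n},X^*_{1:n}\big)\le\varepsilon:=\frac1z\Big(\frac{3n}{r}(2q)^{j/2}+\frac{8n}{l}\beta(l)\Big).
$$

The second term is the usual cost of separating blocks. The first is the cost of conditioning on zeros. It decreases geometrically in $r/l$ when $q<1/2$.

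Call a cluster *complete* if it is both preceded and followed by $r$ zeros within $X_{1:n}$. Let $N'$ be the number of complete clusters.

**Corollary 2.3.**

*(i) For each $k$, the data can be coupled with an i.i.d. sample of size $k$ from $Q$ so that, with probability at least $1-\varepsilon-P(N'<k)$, this sample equals the first $k$ complete clusters.*

*(ii) The list of all complete clusters is within total variation distance $\varepsilon$ of a list which is exchangeable given its length.*

**Remark 2.4.** The theorem concerns the whole vector $X_{1:n}$. It thus also covers statistics based on disjoint or sliding blocks, and on any higher threshold, even one chosen from the exceedances. To include non-extreme values near a cluster, let $X_i$ record a window of the series whenever that window contains an exceedance.

### 2.2. Poisson samples of clusters

The next result removes the times altogether. Let $C_1,C_2,\dots$ be i.i.d. with law $Q$, and let $N$ be an independent Poisson variable with mean $\lambda$.

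We *scatter* $C_1,\dots,C_N$ as follows. Put

$$
m=n-\sum_{i\le N}\big(L(C_i)+r-1\big).
$$

If $m\ge N$, choose $N$ out of $m$ ordered slots uniformly at random. Fill the chosen slots, in order, with the clusters, each followed by $r$ zeros, and fill every other slot with a single zero. The result is a vector $X^\circ$ of length $n$. If $m<N$, put $X^\circ=0$. This operation does not involve $p$ or $Q$.

**Theorem 2.5.** *There is a coupling for which*

$$
X_{1:n}=X^\circ\qquad\text{and}\qquad \operatorname{cl}(X_{1:n})=(C_1,\dots,C_N)
$$

*with probability at least $1-\Delta$, where $\Delta:=K(\rho+\varepsilon)$.*

The essential point is that $\rho\le rv$ is not multiplied by the number of clusters.

For asymptotic statements, let the sequence $X$ depend on $n$, with exceedance probability $v_n$ and mixing coefficients $\beta_n$. We use two basic assumptions on integers $l_n\geq1$.

**(B1)** $nv_n\ge1$, and $a_n:=l_nv_n$ satisfies $a_n\to0$ and $a_n\log n/\log(1/a_n)\to0$.

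**(B2)** $(n/l_n)\,\beta_n(l_n)\to0$.

We then use the run length

$$
r_n=2l_n\Big\lceil\frac{4\log n}{\log(1/(2a_n))}\Big\rceil .
\tag{2.1}
$$

**Corollary 2.6.** *Suppose that (B1) and (B2) hold. Then $r_nv_n\to0$ and*

$$
\Delta_n=O\big(r_nv_n+(n/l_n)\beta_n(l_n)\big)\to0 .
$$

*(i) Any sequence of statistics of $\operatorname{cl}(X_{1:n})$, with values in a metric space, converges weakly if and only if the same statistics of $(C_1,\dots,C_N)$ do, and the limits agree. This applies in particular to empirical processes indexed by arbitrary classes of cluster functionals, with arbitrary centring and scaling.*

*(ii) Let $\mathcal P_n$ be any family of stationary ergodic laws with $0<P(X_1\ne0)\le v_n$ and $\beta(l_n)\le\beta_n(l_n)$. Consider the experiment of observing $X_{1:n}$, and that of observing a Poisson process of clusters with intensity measure $\lambda Q$, both indexed by $\mathcal P_n$. Their Le Cam distance tends to 0.*

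By (ii), the unordered clusters are asymptotically sufficient, and their times of occurrence carry no further information. This holds for all decision problems with bounded loss, and it needs no smoothness of the model.

**Remark 2.7.**

(i) Drees and Rootzén (2010) use block lengths $b_n$ and gaps $l_n'=o(b_n)$ with $nv_n\to\infty$, $b_nv_n\to0$ and $\delta_n:=(n/b_n)\beta_n(l_n')\to0$. Then (B2) holds for $l_n=\lceil\max(l_n',b_n\delta_n^{1/2})\rceil=o(b_n)$. Assumption (B1) holds as soon as $b_nv_n\log n$ is bounded. None of their conditions on the functionals is needed here.

(ii) Let the rows be obtained by thresholding one series, with $nv_n\ge1$. For geometric mixing, (B1) and (B2) can be met whenever $v_n\log^2n$ is bounded. If $v_n\le n^{-a}$ for some $a>0$, we get $\Delta_n=O(v_n\log n)$ for geometric mixing, and $\Delta_n=O(v_n)$ for finitely dependent series. $\square$

The following examples show that neither assumption can be substantially weakened.

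**Example 2.8** (*The run length*). Let $\xi_i$ be i.i.d. Bernoulli variables with mean $\delta$, and put $X_i=\xi_i-\xi_{i-1}$. Then $\beta(1)=0$ and $v=2\delta(1-\delta)$. The entries of all the observed clusters add up to $\xi_n-\xi_0\in\{-1,0,1\}$.

The one-point cluster $(1)$ arises exactly when $r+1$ zeros of $\xi$ are followed by $r+1$ ones. In the Poisson sample it therefore occurs a Poisson number of times, with mean

$$
\mu=n(v/2)^{r+1},
$$

independently of the other clusters. If $\mu\to\infty$, the sum of all entries lies in $\{-1,0,1\}$ with probability tending to 0. The distance between the two cluster lists then tends to 1.

Hence the order $\log n/\log(1/v)$ in (2.1) cannot be reduced. Moreover, suppose that $v_n\to0$ while $v_n\log n/\log(1/v_n)$ stays away from 0. Then $\mu\to\infty$ for every run length with $r_nv_n\to0$. So (B1) is the exact condition for the class of one-dependent sequences. $\square$

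**Example 2.9** (*The mixing rate*). Let $\xi_i$ be i.i.d., uniform on $(0,1)$ with probability $1/n$ and zero otherwise. Let $(\zeta_i)$ be an independent i.i.d. sequence with $rP(\zeta_1\ne0)\to0$, and let $r=o(n)$. Put $X_i=(\xi_i,\xi_{i-2r},\zeta_i)$.

Past and future share at most $2r$ of the $\xi_i$, so $(n/r)\beta(l)\le4$ for all $l$. With probability at least $e^{-1}+o(1)$, the same nonzero value of $\xi$ appears in two different clusters. For independent clusters this has probability zero. Thus boundedness of $(n/r)\beta(l)$ is not enough. $\square$

### 2.3. Strong mixing

Let $\alpha(l)\le\beta(l)$ be the supremum of $|P(A\cap B)-P(A)P(B)|$ over $A\in\sigma(X_i,i\le0)$ and $B\in\sigma(X_i,i>l)$. If only a discrete feature of each cluster is recorded, this weaker coefficient suffices.

**Theorem 2.10.** *Let $\psi$ be a measurable map from the clusters into a set with $M$ elements. The total variation distance between the list of $\psi$-values of $\operatorname{cl}(X_{1:n})$ and $(\psi(C_1),\dots,\psi(C_N))$ is at most*

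$$
K\Big(\rho+\frac nr(2q)^{j/2}+j\,n^2M\alpha(l)\Big).
$$

For geometric strong mixing and $n^{-1}\le v\le n^{-a}$, a suitable choice of $l$ and $r$ makes this $O(v\log n)$, even if $M$ grows like a power of $n$. Finitely many bounded functionals can thus be recorded to any polynomial precision.

## 3. Tail array sums

For a measurable real function $\phi$ with $\phi(0)=0$, define the cluster functional $g_\phi(c)=\sum_i\phi(c_i)$.

**Corollary 3.1.** *With probability at least $1-\Delta$, in the coupling of Theorem 2.5,*

$$
\sum_{i=1}^n\phi(X_i)=\sum_{i=1}^Ng_\phi(C_i)\qquad\text{for all }\phi\text{ simultaneously}.
$$

*If $\phi(X_1)$ is integrable, the two sides have the same mean:*

$$
nE\phi(X_1)=\lambda\int g_\phi\,dQ .
\tag{3.1}
$$

The right-hand side of the first identity is compound Poisson. Gaussian, compound Poisson and other infinitely divisible limits of tail array sums are therefore all decided by the classical criteria for such laws. The same coupling covers the entire multivariate tail empirical process.

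**Example 3.2** (*The number of exceedances*). The number of nonzero values among $X_1,\dots,X_n$ is within $\Delta$ of a compound Poisson law in total variation. No condition on the cluster size distribution is needed.

For finitely dependent series and $n^{-1}\le v\le n^{-a}$ the error is $O(v)$. This is the exact order of the error in the Poisson approximation of the binomial law (Barbour and Hall, 1984). Theorem 2.10, with $\psi$ the cluster size truncated at $n+1$, gives a corresponding result under strong mixing. $\square$

**Example 3.3** (*The Hill estimator*). Let $X_i=(\xi_i/u)\mathbf 1_{\{\xi_i>u\}}$ with $u>0$, and put $\gamma_u=E(\log(\xi_1/u)\mid\xi_1>u)$. Define

$$
\phi(x)=(\log x-\gamma_u)\mathbf 1_{\{x>1\}},\qquad w=g_\phi,\qquad T=\frac{\sum_i w(c_i)}{\big(\sum_i w(c_i)^2\big)^{1/2}},
$$

where $c_i$ runs over the observed clusters and $0/0=0$. The numerator of $T$ is the error of the Hill estimator of $\gamma_u$, multiplied by the number of exceedances.

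By (3.1), $w$ has mean zero under $Q$. Suppose that $\mu_3=\int|w|^3dQ/(\int w^2dQ)^{3/2}$ is well defined and finite. For $k$ independent terms, the distribution function of $T$ is uniformly within $K\mu_3k^{-1/2}$ of the standard normal one (Bentkus and Götze, 1996; Shao, 2005). Conditioning on $N$ and using $E(N+1)^{-1}\le1/\lambda$, we obtain

$$
\sup_x|P(T\le x)-\Phi(x)|\le K\mu_3\lambda^{-1/2}+\Delta .
$$

If only the first $k$ complete clusters are used, Corollary 2.3 gives the bound $K\mu_3k^{-1/2}+\varepsilon+P(N'<k)$, which has no term $\rho$.

Likewise, a bootstrap interval based on these $k$ clusters has the same coverage as for an i.i.d. sample from $Q$, up to $\varepsilon+P(N'<k)$. For geometric mixing and $v\le n^{-a}$, the term $\varepsilon$ can be made smaller than any given power of $1/n$ with $r=O(\log n)$. The higher-order accuracy of such intervals thus becomes a question about independent data. $\square$

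## 4. Indicator functionals

Distribution-free procedures for independent data become valid in finite samples, up to the errors above.

**Example 4.1** (*The distribution of a cluster functional*). Let $f$ be any cluster functional, for instance the duration, the peak or the accumulated excess of a heat wave. Let $F$ be its distribution function under $Q$, and let $\hat F$ be its empirical distribution function over the $\hat N$ observed clusters. Theorem 2.5 and the inequality of Massart (1990) give

$$
P\Big(\hat N\ge1,\ \sqrt{\hat N}\,\sup_t|\hat F(t)-F(t)|>x\Big)\le2e^{-2x^2}+\Delta,\qquad x>0 .
$$

Similarly, for any measurable set $A$ of clusters, an exact binomial confidence interval for $Q(A)$ loses at most $\Delta$ in coverage. $\square$

**Example 4.2** (*Testing for a trend*). To test whether events become more severe over time, compare any statistic of the complete clusters with its values under all permutations of their order. By Corollary 2.3(ii), a permutation test of nominal level $\alpha_0$ has level at most $\alpha_0+\varepsilon$ under stationarity. No model for the tail, or for the dependence within clusters, is involved. $\square$

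## 5. Proofs

We begin with some notation and the key lemma. Then we prove the regeneration theorem, pass to the Poisson approximation, and finally treat strong mixing.

Call $t$ *quiet* if $X_{t-r+1:t}=0$, and denote this event by $R_t$. Since $z>0$ and $X$ is ergodic, quiet times occur infinitely often in both directions. Let $\sigma_t$ be the first quiet time $\ge t$.

The *cycle* $\tau_t$ is the following function of $(X_i)_{i>t}$. If $X_{t+1}=0$, it is the word $(0)$. Otherwise it is the word which starts with $X_{t+1}$ and ends as soon as $r$ consecutive zeros have occurred. If $t$ is quiet, the next quiet time is $t+|\tau_t|$.

Let $\kappa$ be the law of $\tau_0$ given $R_0$. Under $\kappa$, a cycle is $(0)$ with probability $1-p$. Otherwise it is a cluster with law $Q$ followed by $r$ zeros. So $X^*$ is the stationary concatenation of i.i.d. cycles with law $\kappa$, and its quiet times are the ends of the cycles.

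Let $S$ be the shift. For measurable $H\ge0$, the Kac–Palm inversion formula (Thorisson, 2000) states that

$$
EH(X)=z\,E\Big(\sum_{t=1}^{|\tau_0|}H(S^tX)\,\Big|\,R_0\Big).
\tag{5.1}
$$

Put $U=L(C_1)+r-1\ge r$. This is the number of non-quiet times in a cycle which contains a cluster. By (5.1),

$$
h(t):=P(R_1^c\cap\dots\cap R_t^c)=zp\,E(U-t+1)_+,\qquad t\ge1 .
\tag{5.2}
$$

In particular $zp\,EU=\rho$, and so $zp\le\rho/r$. Formula (5.1) also shows that the law of the initial word $X_{1:\sigma_0}$ is determined by $\kappa$. It is therefore the same for $X$ and $X^*$.

Let $X'$ be an independent copy of $X$. The mixing coefficients of the pair $(X,X')$ are at most $2\beta(l)$ and $2\alpha(l)$, respectively (Bradley, 2005, Section 5).

**Lemma 5.1.** *Let $b=a+jl$. Let $g$, with $|g|\le1$, be a measurable function of the two pasts $(X_i)_{i\le a}$, $(X'_i)_{i\le a}$ and the two futures $(X_i)_{i>b}$, $(X'_i)_{i>b}$. Suppose that $g$ changes sign when the two futures are exchanged. Then*

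$$
\big|E\big(g\,\mathbf 1\{X_{a+1:b}=X'_{a+1:b}=0\}\big)\big|\le(2q)^{j/2}+5j\beta(l).
$$

*Proof.* Divide $\{a+1,\dots,b\}$ into consecutive blocks $B_1,\dots,B_j$ of length $l$. Let $I_i$ be the indicator that $X$ or $X'$ has a nonzero value in $B_i$. Since $(1-I_i)-(-I_i)=1$, telescoping gives

$$
\prod_{i=1}^j(1-I_i)=\prod_{i=1}^j(-I_i)+\sum_{i=1}^j\ \prod_{k<i}(-I_k)\prod_{k>i}(1-I_k).
\tag{5.3}
$$

Multiply by $g$ and consider the $i$th term of the sum. It is bounded by 1 and does not involve the block $B_i$. It changes sign when the parts of $X$ and $X'$ to the right of $B_i$ are exchanged, because $g$ does and each $I_k$ is symmetric.

If the pair of left parts were independent of the pair of right parts, this exchange would preserve the joint law, and the term would have mean zero. The true law is within $2\beta(l)$ of that product law. Hence the mean is at most $4\beta(l)$ in absolute value.

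For the first product in (5.3), keep only the odd-numbered blocks. They are separated by $l$ observations, and $EI_i\le\min(1,2q)$. Separating them one at a time gives

$$
E\prod_{i=1}^jI_i\le(EI_1)^{\lceil j/2\rceil}+2(\lceil j/2\rceil-1)\alpha(l)\le(2q)^{j/2}+j\alpha(l).
\tag{5.4}
$$

Adding the bounds proves the lemma. $\square$

**Proof of Theorem 2.2.** For $0\le t\le n$, let $X^{[t]}$ agree with $X$ up to time $\sigma_t$, and continue with i.i.d. cycles of law $\kappa$ which are independent of $X$. Then $X^{[n]}_{1:n}=X_{1:n}$, while $X^{[0]}_{1:n}$ has the law of $X^*_{1:n}$.

Let $F$ be a measurable function of coordinates $1,\dots,n$, with values in $[0,1]$. Put

$$
e_t=EF(X^{[t+1]})-EF(X^{[t]}),\qquad\text{so that}\qquad EF(X)-EF(X^*)=\sum_{t=0}^{n-1}e_t .
$$

Let $f_t(x,w)\in[0,1]$ be the mean of $F$ when the past $x=(x_i)_{i\le t}$ is followed by the cycle $w$, and then by i.i.d. cycles.

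Off $R_t$ we have $\sigma_t=\sigma_{t+1}$, and the two constructions coincide. On $R_t$ they differ only in the cycle which follows $t$. This cycle is $\tau_t$ for $X^{[t+1]}$ and an independent draw from $\kappa$ for $X^{[t]}$. Since $\kappa$ is the law of $\tau'_t$ given $R_t'$, we get

$$
z\,e_t=E\Big(\mathbf 1_{R_t}\mathbf 1_{R'_t}\big[f_t((X_i)_{i\le t},\tau_t)-f_t((X_i)_{i\le t},\tau'_t)\big]\Big).
\tag{5.5}
$$

Fix $a$, put $b=a+jl$, and let $J$ be the set of $t\in\{0,\dots,n-1\}$ with $b\le t\le a+r$. For $t\in J$, the event $R_t$ forces $X_{a+1:t}=0$. On it we may therefore write $f_t((X_i)_{i\le t},w)=\tilde f_t(w)$, where $\tilde f_t$ depends on $X$ only through $(X_i)_{i\le a}$. Define

$$
A_t=\mathbf 1\{X_{t-r+1:a}=X'_{t-r+1:a}=0\},\qquad D_t=\mathbf 1\{X_{b+1:t}=X'_{b+1:t}=0\},
$$

where conditions on empty vectors are regarded as satisfied. Then (5.5) gives

$$
z\sum_{t\in J}e_t=E\big(g\,\mathbf 1\{X_{a+1:b}=X'_{a+1:b}=0\}\big),\qquad
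g=\sum_{t\in J}A_tD_t\big[\tilde f_t(\tau_t)-\tilde f_t(\tau_t')\big].
\tag{5.6}
$$

The function $g$ depends only on the two pasts and the two futures, and it changes sign when the futures are exchanged.

The bracket vanishes if $X_{t+1}=X'_{t+1}=0$, since then $\tau_t=\tau_t'=(0)$. So the $t$th summand can be nonzero only if $t+1$ is the first time after $b$ at which $X$ or $X'$ is nonzero. At most one summand is therefore nonzero, and $|g|\le1$. Lemma 5.1 now yields

$$
\Big|\sum_{t\in J}e_t\Big|\le z^{-1}\big((2q)^{j/2}+5j\beta(l)\big).
$$

The interval $[b,a+r]$ contains $r-jl+1>r/2$ integers. Hence $\{0,\dots,n-1\}$ can be partitioned into at most $\lceil2n/r\rceil\le3n/r$ sets $J$ of this kind. Since $j/r\le1/(2l)$, the theorem follows. $\square$

**Proof of Corollary 2.3.** The complete clusters are those in the cycles which follow $\sigma_r$ and end by time $n$. For $X^*$, the cycles which follow $\sigma_r$ are i.i.d. and independent of $\sigma_r$. In particular, the clusters in them are i.i.d. with law $Q$. A maximal coupling of $X_{1:n}$ and $X^*_{1:n}$ gives (i).

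Given $\sigma_r\le n$, the probability under $X^*$ that the cycles completed by time $n$ are $w_1,\dots,w_k$ is

$$
\prod_{i=1}^k\kappa(dw_i)\cdot\kappa\Big\{w:|w|>n-\sigma_r-\sum_{i=1}^k|w_i|\Big\}.
$$

This is invariant under permutations of the clusters, which gives (ii). $\square$

We now compare $X^*$ with the Poisson sample. The difficulty is that long clusters leave less room for others, so that the number of clusters depends on their shapes.

**Lemma 5.2.** *Let $\rho\le1/2$ and $\eta=(n/r)\alpha(r)$. The total variation distance between $(\operatorname{cl}(X^*_{1:n}),X^*_{1:n})$ and $((C_1,\dots,C_N),X^\circ)$ is at most $K(\rho+\eta)$.*

*Proof.* Note that $z\ge1/2$ and $p\le\rho/(zr)\le\rho$, because $r\ge2$. Write $\operatorname{Bi}(k;m,p)$ and $\operatorname{Po}(k;\lambda)$ for binomial and Poisson probabilities, with $\operatorname{Bi}(k;m,p)=0$ if $m<k$.

*Step 1: a likelihood ratio.* Consider the event that 0 and $n$ are quiet for $X^*$ and that the clusters between them are $c_1,\dots,c_k$. The interval then consists of $m=n-\sum_i(L(c_i)+r-1)$ cycles, of which $k$ contain a cluster. The event has probability

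$$
z\operatorname{Bi}(k;m,p)\,Q(dc_1)\cdots Q(dc_k),
$$

and given it, all placements of the $k$ cycles are equally likely. The Poisson model has the same form, with $\operatorname{Po}(k;\lambda)$ in place of $z\operatorname{Bi}(k;m,p)$. The distance in the lemma is therefore at most

$$
\rho+E\Big(1-\frac{\operatorname{Bi}(N;m,p)}{\operatorname{Po}(N;\lambda)}\Big)_+,
\tag{5.7}
$$

where now $m=n-\sum_{i\le N}U_i$ and $U_i=L(C_i)+r-1$.

*Step 2: fluctuations of $m$.* Put $\bar U_i=\min(U_i,n)$ and

$$
y=pEU-\frac p\lambda\sum_{i\le N}\bar U_i,\qquad s^2=\lambda Ey^2 .
$$

Recall that $pEU=\rho/z$ and $pn/\lambda=1/z$. If some $U_i$ with $i\le N$ exceeds $n$, then $y\le-1$. Hence on $\{|y|\le1/2\}$ no truncation has occurred, and $mp=\lambda(1+y)$.

By (5.2) and the formulas for the mean and variance of a compound Poisson variable,

$$
s^2=p^2E\bar U_1^2+\lambda\,h(n+1)^2/z^2 .
\tag{5.8}
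$$

The events $R_1^c,R_{1+2r}^c,R_{1+4r}^c,\dots$ have probability $\rho$ and are separated by $r$ observations. Let $h_i$ be the probability that the first $i$ of them occur. Then $h_{i+1}\le\rho h_i+\alpha(r)$, and so

$$
h(t)\le\rho^{\lceil t/(2r)\rceil}+2\alpha(r).
$$

Since $\min(U,n)^2\le2\sum_{t=1}^n(U-t+1)_+$, formula (5.2) gives

$$
zpE\bar U_1^2\le2\sum_{t=1}^nh(t)\le8r\rho+4n\alpha(r).
$$

Together with $zp\le\rho/r$, this bounds the first term of (5.8) by $32\rho^2+16\rho\eta$.

For the second term put $i=\lceil(n+1)/(2r)\rceil$, so that $\lambda\le n\rho/r\le2i\rho$. The term is then at most

$$
4\lambda\big(2\rho^{2i}+8\alpha(r)^2\big)\le16i\rho^{2i+1}+32\rho\eta\le8\rho^2+32\rho\eta .
$$

Thus $s\le K(\rho+\eta)$, and we may assume that $s\le1$.

If $\lambda<s$, both laws in the lemma give mass at least $1-\rho-\lambda$ to the empty list and the zero vector, and we are done. So assume that $\lambda\ge s$. Then

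$$
P(|y|>1/2)\le4s^2/\lambda\le4s .
\tag{5.9}
$$

*Step 3: two pointwise bounds.* For integers $m\ge1$ and $k\ge0$,

$$
1-\frac{\operatorname{Bi}(k;m,p)}{\operatorname{Po}(k;mp)}\le\frac{(k-mp)^2}{m(1-p)} .
\tag{5.10}
$$

For $k>m$ the right-hand side is at least 1. For $k\le m$, the logarithm of the ratio equals

$$
\sum_{i<k}\log(1-i/m)+(m-k)\log(1-p)+mp .
$$

Bound the sum below by $\int_0^k\log(1-u/m)\,du$, and then use $\log x\ge1-1/x$. The logarithm is seen to be at least

$$
(m-k)\log\frac{m(1-p)}{m-k}+mp-k\ \ge\ -\frac{(k-mp)^2}{m(1-p)},
$$

where the first term is read as 0 if $k=m$. This proves (5.10).

Next, for $|y|\le1/2$ we have $\log(1+y)\ge y-y^2$, and therefore

$$
1-\frac{\operatorname{Po}(N;\lambda(1+y))}{\operatorname{Po}(N;\lambda)}\le\lambda y-N\log(1+y)\le\tfrac32|N-\lambda||y|+\lambda y^2 .
\tag{5.11}
$$

*Step 4: conclusion.* On $\{|y|\le1/2\}$ we have $mp\ge\lambda/2$. There the right-hand side of (5.10), with $k=N$, is at most $(4p/\lambda)(N-\lambda-\lambda y)^2$, whose mean is at most $8p(1+s^2)$. By the Cauchy–Schwarz inequality, the right-hand side of (5.11) has mean at most $\frac32s+s^2$.

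For $x_1,x_2\ge0$ we have $(1-x_1x_2)_+\le(1-x_1)_++(1-x_2)_+$. Combining this with (5.9), we see that (5.7) is at most

$$
\rho+4s+8p(1+s^2)+\tfrac32s+s^2\le K(\rho+\eta).\qquad\square
$$

**Proof of Theorem 2.5.** We may assume that $\rho\le1/2$. Since $\eta\le\varepsilon$, the result follows from Theorem 2.2, Lemma 5.2 and a maximal coupling. $\square$

**Proof of Corollary 2.6.** With the run length (2.1), we have $(2q)^{j/2}\le(2a_n)^{j/2}\le n^{-2}$ and

$$
\rho\le r_nv_n\le2a_n+\frac{8a_n\log n}{\log(1/(2a_n))}\to0 .
$$

As $nv_n\ge1$, it follows that eventually $r_n\le n$, and that $\Delta_n$ has the stated order. The bounds are uniform over $\mathcal P_n$.

Regard the statistics in (i) as maps on the space of finite lists. The expectations of a $[0,1]$-valued function under the two laws differ by at most $\Delta_n$. The same is true of outer expectations, as is seen by taking a measurable cover with respect to the sum of the two laws. This proves (i).

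For (ii), pass from the data to the Poisson experiment by extracting the clusters and forgetting their order. In the other direction, put the Poisson points in random order and scatter them. Neither operation depends on the unknown law. By Theorem 2.5, each reproduces the other experiment up to $\sup_{\mathcal P_n}\Delta$ in total variation. $\square$

**Proof of Theorem 2.10.** Again assume that $\rho\le1/2$. Let $F_0$ be a $[0,1]$-valued function of the list of $\psi$-values. Let $F$ be $F_0$ multiplied by the indicator that 0 and $n$ are quiet. Replacing $F_0$ by $F$ lowers its mean by at most $2\rho$, for $X$ as well as for $X^*$.

We repeat the proof of Theorem 2.2 for this $F$. It also involves the coordinates $1-r,\dots,0$, but only through $R_0$. Given $R_0$, both $X^{[0]}$ and $X^*$ continue with i.i.d. cycles, so $EF(X^{[0]})=EF(X^*)$ still holds.

Now $f_t(x,w)$ vanishes if $|w|>n$. Otherwise it depends on $w$ only through $|w|$ and the $\psi$-value of the cluster in $w$, if there is one. The cycles other than $(0)$ thus fall into at most $nM$ classes $W$, on each of which $\tilde f_t$ is constant. Consequently the function in (5.6) can be written as

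$$
g=\sum_{t\in J}\sum_W\underbrace{A_t\big[\tilde f_t(W)-\tilde f_t((0))\big]}_{\text{function of the pasts}}\ \underbrace{D_t\big[\mathbf 1\{\tau_t\in W\}-\mathbf 1\{\tau'_t\in W\}\big]}_{\text{function of the futures}} .
$$

Both factors are bounded by 1, and the second changes sign when the futures are exchanged.

Multiply one such product by the $i$th term of the sum in (5.3). The result is a function of the pair $(X,X')$ to the left of $B_i$, times a function of the pair to the right of $B_i$. The latter has mean zero by symmetry. The covariance of two variables bounded by 1 is at most four times the strong mixing coefficient between them. So the mean of the product is at most $8\alpha(l)$ in absolute value.

For the first product in (5.3) we use $|g|\le1$ and (5.4), as before. Summing over the sets $J$, we get

$$
z\,|EF(X)-EF(X^*)|\le\frac{3n}r\big((2q)^{j/2}+j\alpha(l)\big)+8jn^2M\alpha(l).
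$$

Lemma 5.2 involves only $\alpha(r)\le\alpha(l)$, and it completes the proof. $\square$

**Proof of Corollary 3.1.** Every nonzero entry of $X_{1:n}$ belongs to exactly one cluster of $\operatorname{cl}(X_{1:n})$, which gives the first identity. For (3.1), apply (5.1) to the positive and negative parts of $H(X)=\phi(X_0)$. $\square$

## References

Aldous, D. (1989). *Probability Approximations via the Poisson Clumping Heuristic.* Springer.

Barbour, A.D., Chen, L.H.Y. and Loh, W.-L. (1992). Compound Poisson approximation for nonnegative random variables via Stein's method. *Ann. Probab.* **20**, 1843–1866.

Barbour, A.D. and Chryssaphinou, O. (2001). Compound Poisson approximation: a user's guide. *Ann. Appl. Probab.* **11**, 964–1002.

Barbour, A.D. and Hall, P. (1984). On the rate of Poisson convergence. *Math. Proc. Cambridge Philos. Soc.* **95**, 473–480.

Bentkus, V. and Götze, F. (1996). The Berry–Esseen bound for Student's statistic. *Ann. Probab.* **24**, 491–503.

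Bradley, R.C. (2005). Basic properties of strong mixing conditions. A survey and some open questions. *Probab. Surv.* **2**, 107–144.

Buriticá, G. and Wintenberger, O. (2023). On the asymptotics of extremal $\ell^p$-blocks cluster inference. arXiv:2212.13521.

Cissokho, Y. and Kulik, R. (2022). Estimation of cluster functionals for regularly varying time series: runs estimators. *Electron. J. Stat.* **16**, 3561–3607.

Davison, A.C. and Smith, R.L. (1990). Models for exceedances over high thresholds. *J. Roy. Statist. Soc. Ser. B* **52**, 393–442.

Drees, H. and Neblung, S. (2021). Asymptotics for sliding blocks estimators of rare events. *Bernoulli* **27**, 1239–1269.

Drees, H. and Rootzén, H. (2010). Limit theorems for empirical processes of cluster functionals. *Ann. Statist.* **38**, 2145–2186.

Eberlein, E. (1984). Weak convergence of partial sums of absolutely regular sequences. *Statist. Probab. Lett.* **2**, 291–293.

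Erhardsson, T. (1999). Compound Poisson approximation for Markov chains using Stein's method. *Ann. Probab.* **27**, 565–596.

Falk, M., Hüsler, J. and Reiss, R.-D. (2011). *Laws of Small Numbers: Extremes and Rare Events*, 3rd ed. Birkhäuser.

Ferro, C.A.T. and Segers, J. (2003). Inference for clusters of extreme values. *J. Roy. Statist. Soc. Ser. B* **65**, 545–556.

Ginibre, J. (1970). General formulation of Griffiths' inequalities. *Comm. Math. Phys.* **16**, 310–328.

Haiman, G. (1999). First passage time for some stationary processes. *Stochastic Process. Appl.* **80**, 231–248.

Hsing, T., Hüsler, J. and Leadbetter, M.R. (1988). On the exceedance point process for a stationary sequence. *Probab. Theory Related Fields* **78**, 97–112.

Kulik, R. and Soulier, P. (2020). *Heavy-Tailed Time Series.* Springer.

Massart, P. (1990). The tight constant in the Dvoretzky–Kiefer–Wolfowitz inequality. *Ann. Probab.* **18**, 1269–1283.

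Novak, S.Y. (2011). *Extreme Value Methods with Applications to Finance.* CRC Press.

Rootzén, H. (1988). Maxima and exceedances of stationary Markov chains. *Adv. in Appl. Probab.* **20**, 371–390.

Scott, A.D. and Sokal, A.D. (2005). The repulsive lattice gas, the independent-set polynomial, and the Lovász local lemma. *J. Stat. Phys.* **118**, 1151–1261.

Shao, Q.-M. (2005). An explicit Berry–Esseen bound for Student's $t$-statistic via Stein's method. In *Stein's Method and Applications*, 143–155. Singapore University Press.

Süveges, M. and Davison, A.C. (2010). Model misspecification in peaks over threshold analysis. *Ann. Appl. Stat.* **4**, 203–221.

Thorisson, H. (2000). *Coupling, Stationarity, and Regeneration.* Springer.
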